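\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round,comma]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\as}{a^\star}
\newcommand{\sst}{\sigma^\star}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{The Exact Asymptotic Regret of Bandit Problems\\ with a Continuum of Arms}
\author{Claude}
\date{Autonomous unpublished manuscript}

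\begin{document}
\maketitle

\begin{abstract}
With finitely many arms, the optimal regret of a stochastic bandit problem is known up to a factor $1+o(1)$. With a continuum of arms, it is typically of order $\sqrt T$, and we determine the constant. For arms in $[0,1]^d$, a smooth mean with a unique non-degenerate interior maximum, and non-parametric reward distributions on $[0,1]$, the locally minimax regret is $(\sst d+o(1))\sqrt T$, where $\sst$ is the standard deviation of the best arm. One strategy attains it on all such problems, with a finite-time bound. For smooth parametric models on an arbitrary compact set of arms, under a rank condition, the optimal regret at almost every parameter is $(c(\theta)+o(1))\sqrt T$, where $c(\theta)$ is the value of an optimal design problem. We compute it for linear and logistic bandits on the sphere and for dynamic pricing.
\end{abstract}

\section{Introduction}

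A player facing a bandit problem buys information by giving up rewards. The exact price has been known since \citet{LR85} when the arms are finitely many. This paper finds it when they form a continuum.

\smallskip
{\bf Setting.} The arms are the points of a compact metric space $\cA$. Arm $a$ has an unknown reward distribution $\nu_a$ with mean $\mu(a)$. In each round $t=1,\dots,T$, the player chooses an arm $A_t$, using the past and possibly some auxiliary randomness, and observes a reward drawn from $\nu_{A_t}$. The horizon $T$ is known. The gaps and the regret are
\[
\Delta(a)=\max_{\cA}\mu-\mu(a),\qquad R_T=\E\Biggl[\sum_{t=1}^T\Delta(A_t)\Biggr].
\]
We write $\as$ for an optimal arm and $\sst$ for the standard deviation of $\nu_{\as}$.

\smallskip
{\bf Known lower bounds.} For finite $\cA$, \citet{LR85} and \citet{BK96} proved that consistent strategies have a regret of at least $(1+o(1))\sum_a\Delta(a)\log T/\mathcal K_{\inf}(\nu_a,\mu(\as))$. The sum is over suboptimal arms, and $\mathcal K_{\inf}(\nu,m)$ is the Kullback-Leibler divergence from $\nu$ to the distributions of the model with mean above $m$. \citet{GL97} extended this bound to structured problems. For a continuum of arms, lower bounds of order $\sqrt T$ are known for smooth unimodal means \citep{Co09,Sh13}, for linear bandits on the sphere \citep{RT10}, and for pricing \citep{BR12,KZ14}.

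\smallskip
{\bf Known upper bounds.} \citet{MMS11} matched the $\mathcal K_{\inf}$ bound in finite time for finitely supported rewards. \citet{HT15} and \citet{GHMS22} did so for all distributions on $[0,1]$. For a continuum of arms, the order $\sqrt T$ is attained up to logarithmic factors near smooth maxima \citep{AOS07,BMSS11}. The order $d\sqrt T$ is attained for smooth strongly concave means \citep{APT20} and for linear bandits on ellipsoids \citep{RT10,ZHC25}.

\smallskip
{\bf Motivation.} To our knowledge, the leading constant is unknown in each of these continuum problems. The obstacle lies in the lower bound. At scale $\sqrt T$, a player who only tries to exploit still makes errors, and these errors bring information of the same order as deliberate exploration. The usual arguments bound the information by the whole regret, and then bound the final estimation error by the whole regret again. Using the regret twice loses a constant factor.

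\smallskip
{\bf Our contribution.} We split the regret into two parts that add up, by conditioning on the data of all $T$ rounds. One part pays for the information and the other is the final estimation error. This gives a sharp lower bound for all adaptive strategies (Theorem~\ref{th:lower}), which we match in two settings.
\begin{itemize}
\item[--] In a smooth parametric model, the optimal regret is $(c(\theta)+o(1))\sqrt T$, where
\[
c(\theta)=\inf_\eta\Bigl\{\Delta_\theta(\eta)+\tfrac12\tr\bigl(H(\theta)\,I_\theta(\eta)^{-1}\bigr)\Bigr\}.
\]
Here $\eta$ is a finite measure on the arms, $\Delta_\theta(\eta)$ is its cost, $I_\theta(\eta)$ is its Fisher information, and $H(\theta)$ measures the loss caused by an error on $\theta$ (Theorem~\ref{th:param}).
\item[--] In the non-parametric model on $[0,1]^d$, one strategy guarantees
\[
R_T\leq\sst d\sqrt T+C\,T^{9/20},
\]
and the constant $\sst d$ cannot be improved on any neighborhood of any problem (Theorem~\ref{th:nonparam}). It does not depend on the curvature of the mean. The minimax regret over each large enough smoothness class is $(d/2+o(1))\sqrt T$.
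\end{itemize}
No lower bound can hold at every problem, since a constant strategy sometimes has no regret. As in estimation theory, ours are locally minimax or hold almost everywhere.

\smallskip
{\bf Recent related works.} The exact theories of \citet{CMP17}, \citet{DM23} and \citet{WF23} assume finitely many decisions or a positive minimal gap, and concern the $\log T$ regime. So does the non-parametric analysis of \citet{PA26}. Sharp results exist for the error of a final recommendation, without the cost of learning \citep{WSJ21,YWHLL23}. Weighing the cost of an experiment against the quality of later decisions is an established idea in design and control; see \citet{Pr00} and, for regret criteria, \citet{WPCH24}. What we add is that no adaptive strategy beats this criterion, and that its value is attained without knowing the problem. Our tools are classical: a conditional form of the van Trees inequality \citep{GL95}, Le Cam's one-step estimator \citep{vdV98}, and the finite differences of \citet{KW52}.

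\section{Definitions and tools}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\|x\|_Q^2=x^\top Qx$, and $(e_j)$ for the canonical basis. The lemmas of this section are proved in the appendix.

\paragraph{Smooth models:} Let $\Theta\subset\R^p$ be bounded, open and convex. Under $\theta$, arm $a$ is worth $\mu_\theta(a)$ and produces an observation $Z$, in a Polish space, with law
\[
P_{\theta,a}(\mathrm dz)=e^{\ell_\theta(a,z)}\rho_a(\mathrm dz)
\]
for some kernel $\rho$. The observation is usually the reward, but need not be. The model is \emph{smooth} if it is defined on an open convex neighborhood of $\overline\Theta$ and satisfies the following conditions, where derivatives are taken in $\theta$.
\begin{itemize}
\item[(S1)] The function $\mu$ and its first two derivatives are continuous in $(\theta,a)$. The function $\ell$ and its first three derivatives are continuous in $(\theta,a,z)$. The law $P_{\theta,a}$ is weakly continuous in $(\theta,a)$.
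\item[(S2)] The derivatives of $\ell$ of orders one to three are bounded by a function $F(z)$ such that $\sup_{\theta,a}\E_{\theta,a}[e^{sF(Z)}]<\infty$ for all $s>0$.
\item[(S3)] There is a finite set $\cA_0\subset\cA$ such that, on $\overline\Theta$, the map $\theta\mapsto(P_{\theta,a})_{a\in\cA_0}$ is injective and $\sum_{a\in\cA_0}I_\theta(a)$ is positive definite.
\end{itemize}
Here $I_\theta(a)=\E_{\theta,a}[\nabla\ell_\theta\nabla\ell_\theta^\top]=-\E_{\theta,a}[\nabla^2\ell_\theta]$ is the Fisher information. Condition (S2) justifies differentiation under the integral and makes $I_\theta(a)$ Lipschitz in $\theta$. By uniform integrability, the expectation of any polynomial in the derivatives of $\ell$ is continuous in $(\theta,a)$. Identifiable Gaussian, Bernoulli and multinomial models with smooth parameters are examples, provided the variance is fixed in the first case and the probabilities are positive in the others.

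\paragraph{Designs:} A design $\eta$ is a finitely supported non-negative measure on $\cA$, of any total mass. Let $\Delta_\theta(\eta)=\sum_a\eta(a)\Delta_\theta(a)$ and $I_\theta(\eta)=\sum_a\eta(a)I_\theta(a)$, and let $\eta_0$ be the counting measure on $\cA_0$. For a matrix $H\succeq0$, set
\[
\Psi_\theta(\eta,H)=\Delta_\theta(\eta)+\tfrac12\tr\bigl(H\,I_\theta(\eta)^{-1}\bigr),\qquad
c(\theta,H)=\inf_\eta\Psi_\theta(\eta,H),
\]
where the infimum is over the designs for which $I_\theta(\eta)$ is invertible.

\begin{lemma}\label{lm:design}
{\rm (i)} There is a constant $C$ such that $|c(\theta,H)-c(\theta,H')|\leq C\|H-H'\|^{1/2}$ for all $\theta\in\Theta$ and $H,H'\succeq0$.

{\rm (ii)} If $v_j^\top Hv_k=0$ for $j\neq k$, and $\sum_jv_j^\top I_\theta(a)v_j\leq\Delta_\theta(a)$ for all arms $a$, then
\[
c(\theta,H)\geq\sum_j\bigl(2\,v_j^\top Hv_j\bigr)^{1/2}.
\]
\end{lemma}

\paragraph{Regular parameters:} A set has density $1$ at a point if the fraction that it occupies in a ball around that point tends to $1$ as the ball shrinks.

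\begin{definition}
A parameter $\theta\in\Theta$ is \emph{regular} if:
\begin{itemize}
\item[\rm(R1)] it has a unique optimal arm $\as$;
\item[\rm(R2)] for this fixed arm, the rank of $I_\vartheta(\as)$ is constant for $\vartheta$ near $\theta$;
\item[\rm(R3)] $\Delta_{\theta+h}(\as)=\frac12h^\top H(\theta)h+o(|h|^2)$ for some symmetric matrix $H(\theta)\succeq0$;
\item[\rm(R4)] for all $\eps>0$, the set $\{\vartheta:|c(\vartheta,H(\theta))-c(\theta,H(\theta))|<\eps\}$ has density $1$ at $\theta$.
\end{itemize}
We then write $c(\theta)=c(\theta,H(\theta))$.
\end{definition}

Condition (R2) holds in generalized linear models. It also holds when $P_{\theta,\as}$ depends on $\theta$ only through a mean with non-zero gradient. It excludes, for instance, the Gaussian model with mean $-(a-\theta)^2$, whose optimal value is known. The last two conditions come for free.

\begin{lemma}\label{lm:regular}
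{\rm (i)} Almost every $\theta$ satisfying {\rm(R1)} and {\rm(R2)} is regular.

{\rm (ii)} Under {\rm(R1)} and {\rm(R2)}, there are $C^3$ coordinates $(\alpha,\beta)$ near $\theta$ in which $P_{\vartheta,\as}$ depends only on $\alpha$, and the $\alpha$-block of $I_\vartheta(\as)$ is invertible.

{\rm (iii)} Under {\rm(R1)} and {\rm(R3)}, let $g(a)=\nabla\mu_\theta(a)-\nabla\mu_\theta(\as)$ and
\[
\Phi_a(h)=\Delta_\theta(a)-\langle g(a),h\rangle+\tfrac12h^\top H(\theta)h.
\]
Then $|g(a)|^2\leq C\Delta_\theta(a)$ for some constant $C$. Moreover, uniformly in $a$ as $h\to0$,
\[
|\Delta_{\theta+h}(a)-\Phi_a(h)|\leq(\omega(a)+o(1))\,|h|^2,
\]
where $\omega$ is continuous and $\omega(\as)=0$.
\end{lemma}

\paragraph{An information inequality:} We will apply the next lemma to a posterior density.

\begin{lemma}\label{lm:CR}
Let $f$ be a $C^2$ probability density on a closed cube, positive inside it. Assume that $f$ and $\nabla f$ vanish on the boundary and that $|\nabla f|^2/f$ is integrable. Then $J=\int(-\nabla^2\log f)f$ is positive definite, and the covariance matrix of $f$ is at least $J^{-1}$.
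\end{lemma}

\section{Analysis for smooth parametric models}

\subsection{A local lower bound}

\begin{theorem}\label{th:lower}
In a smooth model, let $\theta_0$ satisfy {\rm(R1)--(R3)} and set $H=H(\theta_0)$. Let $c_0>0$ be such that $\{\theta:c(\theta,H)\geq c_0\}$ has density $1$ at $\theta_0$. Then, for every Borel set $E$ with density $1$ at $\theta_0$,
\[
\lim_{M\to\infty}\ \liminf_{T\to\infty}\ \inf_{\rm strategies}\ \ \sup_{\theta\in E,\ |\theta-\theta_0|\leq MT^{-1/4}}\ \frac{R_T(\theta)}{\sqrt T}\ \geq\ c_0 .
\]
\end{theorem}

\begin{proof}
Fix $\eps\in(0,1)$ and $c_1\in(0,c_0)$. We use the coordinates of Lemma~\ref{lm:regular}(ii), with $\theta_0=0$, and denote by $\Pi$ the projection on the $\alpha$-coordinates. Conditions (S1)--(S3) and (R3) remain valid near $0$, and sets of density $1$ are preserved. The value $c(\theta,H)$ is unchanged when $I_\theta$ and $H$ are both transformed by the Jacobian at $\theta$, and this Jacobian is continuous. Hence, by Lemma~\ref{lm:design}(i), the set $\cG=\{\theta:c(\theta,H)\geq c_1\}$ has density $1$ at $0$ in the new coordinates, where $H$ now denotes the matrix of (R3) in these coordinates.

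Let $b=T^{-1/4}$ and $\cQ=[-Mb,Mb]^p$. As $M$ is arbitrary, it suffices to bound from below the supremum of the regret over $E\cap\cQ$. We draw $\theta$ from the prior
\[
q(\theta)=\prod_{i=1}^p\frac1{Mb}\cos^2\Bigl(\frac{\pi\theta_i}{2Mb}\Bigr),\qquad\theta\in\cQ .
\]
Constants $C$ do not depend on $M$, $\eps$ or $T$. The symbols $O$ and $o$ may depend on $M$ and $\eps$, but are uniform over strategies and data.

\step{Step 1: Reduction to strategies with a bounded budget.}
By Lemma~\ref{lm:regular}(iii), for $\theta$ near $0$ and all $a$,
\begin{equation}\label{eq:compare}
|\Delta_\theta(a)-\Delta_0(a)|\leq\tfrac12\Delta_0(a)+C|\theta|^2 .
\end{equation}
Modify the strategy so that it plays $\as$ until the end as soon as $\sum_t\Delta_0(A_t)$ exceeds $K\sqrt T$. Let $\theta\in\cQ$. If the switch occurs, then by \eqref{eq:compare} the gaps accumulated before it sum to at least $(K/2-CM^2)\sqrt T$, and those after it to at most $CM^2\sqrt T$. For $K=K(M,\eps)$ large enough, the regret is therefore multiplied by at most $1+\eps$.

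The modified strategy has regret $O(\sqrt T)$ on all of $\cQ$, and the prior mass of $\cQ\setminus E$ tends to $0$. Its Bayes regret $B_T$ thus satisfies
\begin{equation}\label{eq:bayes}
B_T\leq(1+\eps)\sup_{\theta\in E\cap\cQ}R_T(\theta)+o(\sqrt T),
\end{equation}
where $R_T$ refers to the original strategy.

From now on we study the modified strategy, for which $\sum_t\Delta_0(A_t)=O(\sqrt T)$ surely. Let $\omega\geq0$ be any continuous function vanishing at $\as$. By (R1) and compactness, for each $s>0$ there is a $C_s$ with $\omega\leq s+C_s\Delta_0$. Hence
\begin{equation}\label{eq:avg}
\sum_{t=1}^T\omega(A_t)=o(T).
\end{equation}

\step{Step 2: Splitting the regret, given all the data.}
Let $D=(A_t,Z_t)_{t\leq T}$, and let $\bar\theta$ and $\Sigma$ be the posterior mean and covariance of $\theta$ given $D$. Set $\Phi=\sum_t\Phi_{A_t}$. By Lemma~\ref{lm:regular}(iii) and \eqref{eq:avg},
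\begin{equation}\label{eq:quad}
\sum_t\Delta_\theta(A_t)=\Phi(\theta)+o(\sqrt T)\qquad\text{uniformly over }\theta\in2\cQ .
\end{equation}
Given $D$, the function $\Phi$ is a fixed quadratic polynomial with Hessian $TH$. Therefore
\[
\E[\Phi(\theta)\mid D]=\Phi(\bar\theta)+\frac T2\tr(H\Sigma).
\]
Since $\cG$ has density $1$ at $0$, it contains a finite set that comes within $o(b)$ of every point of $\cQ$. Let $\vartheta$ be a point of this set closest to $\bar\theta$; it is a function of $D$. The Cauchy-Schwarz inequality gives
\[
\Bigl|\sum_tg(A_t)\Bigr|\leq\Bigl(CT\sum_t\Delta_0(A_t)\Bigr)^{1/2}=O(T^{3/4}).
\]
So $\nabla\Phi=O(T^{3/4})$ on $2\cQ$, and $\Phi(\bar\theta)=\Phi(\vartheta)+o(\sqrt T)$. Applying \eqref{eq:quad} at $\vartheta$, we get
\begin{equation}\label{eq:split}
\E\Bigl[\sum_t\Delta_\theta(A_t)\Bigm|D\Bigr]=\sum_t\Delta_\vartheta(A_t)+\frac T2\tr(H\Sigma)+o(\sqrt T).
\end{equation}

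\step{Step 3: Bounding the posterior covariance from below.}
The posterior density is proportional to $q(\theta)\exp\sum_t\ell_\theta(A_t,Z_t)$, and it satisfies the assumptions of Lemma~\ref{lm:CR}. Thus $\Sigma\succeq J^{-1}$, where
\[
J=\E\Bigl[-\nabla^2\log q(\theta)+N+\sum_tI_\theta(A_t)\Bigm|D\Bigr],\qquad
N=-\sum_t\bigl(\nabla^2\ell_\theta(A_t,Z_t)+I_\theta(A_t)\bigr).
\]
We bound the three terms in turn. The first is a non-negative diagonal matrix, and its trace has prior expectation $p\pi^2\sqrt T/M^2$.

Given $\theta$, each entry of $N$ is a sum of martingale increments with bounded conditional variances. Hence $\E\|\Pi N\Pi\|=O(\sqrt T)$. Consider now an entry with at least one $\beta$-index. The corresponding second derivative of $\ell_\theta(\as,Z)$ vanishes almost surely. The conditional variance of the increment is therefore at most a continuous function of $A_t$ that vanishes at $\as$. By \eqref{eq:avg}, $\E\|N-\Pi N\Pi\|=o(\sqrt T)$. We will use
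\[
N\preceq\|\Pi N\Pi\|\,\Pi+\|N-\Pi N\Pi\|\,\Id .
\]

For the third term, note that $(v^\top I_\theta(a)v)^{1/2}$ is the norm of $2\,\partial_ve^{\ell_\theta/2}$ in $L^2(\rho_a)$. For a unit vector $u$, the squared norm of $2\,\partial_u\partial_ve^{\ell_\theta/2}$ equals
\[
\E_{\theta,a}\Bigl[\bigl(\partial_u\partial_v\ell_\theta+\tfrac12\,\partial_u\ell_\theta\,\partial_v\ell_\theta\bigr)^2\Bigr].
\]
This vanishes when $a=\as$ and $\Pi v=0$. Near $\theta=0$, it is thus at most $C|\Pi v|^2+\omega(a)|v|^2$ for some continuous $\omega$ vanishing at $\as$. We integrate along the segment from $\vartheta$ to $\theta$, whose length is $O(b)$, and use $(x+y)^2\leq(1+\eps)x^2+(1+1/\eps)y^2$. This gives
\[
I_\theta(a)\preceq(1+\eps)I_\vartheta(a)+O(b^2)\bigl(\Pi+\omega(a)\,\Id\bigr).
\]
Summing over $t$ with \eqref{eq:avg} and collecting the three bounds, we obtain
\begin{equation}\label{eq:J}
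J\preceq(1+\eps)\sum_tI_\vartheta(A_t)+\sqrt T\,\bigl(U\,\Pi+S\,\Id\bigr).
\end{equation}
Here $U$ and $S$ are non-negative functions of $D$, with $\E[U]=O(1)$ and $\E[S]\leq p\pi^2/M^2+o(1)$.

\step{Step 4: Reading the data as a design.}
Near $0$ we have $\Pi\preceq CI_\vartheta(\as)$ and $\Id\preceq CI_\vartheta(\eta_0)$. Consider the design
\[
\eta=\frac1{\sqrt T}\sum_t\delta_{A_t}+CU\,\delta_{\as}+CS\,\eta_0 .
\]
By \eqref{eq:J}, $J\preceq(1+\eps)\sqrt T\,I_\vartheta(\eta)$. Since $\Delta_\vartheta(\as)=O(b^2)$, we also have
\[
\sqrt T\,\Delta_\vartheta(\eta)\leq\sum_t\Delta_\vartheta(A_t)+O(1)\,U+CS\sqrt T .
\]
The right-hand side of \eqref{eq:split} is therefore at least
\[
\frac{\sqrt T}{1+\eps}\,\Psi_\vartheta(\eta,H)-O(1)\,U-CS\sqrt T-o(\sqrt T).
\]
Now $\Psi_\vartheta(\eta,H)\geq c_1$, because $\vartheta\in\cG$. Taking expectations gives
\[
\frac{B_T}{\sqrt T}\geq\frac{c_1}{1+\eps}-\frac C{M^2}-o(1).
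\]
We combine this with \eqref{eq:bayes} and let $T\to\infty$, $M\to\infty$, $\eps\to0$ and $c_1\to c_0$, in this order.
\end{proof}

\subsection{Strategy and analysis}

Fix a countable dense set of arms containing $\cA_0$. Let $\eta_1,\eta_2,\dots$ enumerate the designs on this set that have rational weights and give positive mass to every arm of $\cA_0$. By continuity, $c(\theta,H)=\inf_i\Psi_\theta(\eta_i,H)$. The strategy of Figure~\ref{fig:param} chooses among the first $j$ of these designs. Its definition for small $T$ is immaterial.

\begin{figure}[t]
\rule{\linewidth}{.5pt}
{\small
\emph{Parameters}: the horizon $T$ and an integer $j\geq1$
\begin{itemize}
\item[--] \emph{Pilot.} Pull each arm of $\cA_0$ exactly $\lceil T^{2/5}\rceil$ times. Let $\wt\theta$ maximize the likelihood over a $T^{-1/5}$-net of $\overline\Theta$ of size $O(T^{p/5})$. Let $\wt a$ be an optimal arm for $\wt\theta$.
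\item[--] \emph{Design.} With $G(h)=\Delta_{\wt\theta+h}(\wt a)$ and $s=T^{-1/10}$, set
\[
\wh H_{kl}=\bigl(G(se_k+se_l)-G(se_k)-G(se_l)+G(0)\bigr)/s^2 .
\]
Choose $\eta\in\{\eta_1,\dots,\eta_j\}$ minimizing $\Psi_{\wt\theta}(\eta,\wh H)$. Pull each arm $a$ exactly $n_a=\lceil\eta(a)\sqrt T\rceil$ times.
\item[--] \emph{Commitment.} Summing over the rounds $t$ of the design phase, set
\[
\wh\theta=\wt\theta+\Bigl(\sum_an_aI_{\wt\theta}(a)\Bigr)^{-1}\sum_t\nabla\ell_{\wt\theta}(A_t,Z_t).
\]
Until round $T$, pull an arm $\wh a$ that is optimal for $\wh\theta$ (any arm if $\wh\theta\notin\Theta$).
\end{itemize}
}
\vspace{-.2cm}\rule{\linewidth}{.5pt}
\caption{\label{fig:param}The design strategy.}
\end{figure}

\begin{theorem}\label{th:param}
In a smooth model, every regular parameter $\theta_0$ satisfies
\begin{equation}\label{eq:LAM}
\lim_{M\to\infty}\ \liminf_{T\to\infty}\ \inf_{\rm strategies}\ \ \sup_{|\theta-\theta_0|\leq MT^{-1/4}}\frac{R_T(\theta)}{\sqrt T}=c(\theta_0),
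\end{equation}
and the same holds with $\limsup$ in place of $\liminf$. Assume further that {\rm(R1)} and {\rm(R2)} hold almost everywhere. Then every sequence of strategies, one for each horizon, satisfies
\begin{equation}\label{eq:ae}
\limsup_{T\to\infty}\frac{R_T(\theta)}{\sqrt T}\geq c(\theta)\qquad\text{for almost every }\theta\in\Theta,
\end{equation}
and some sequence achieves equality for almost every $\theta$.
\end{theorem}

Thus, at scale $\sqrt T$, nothing is lost by stopping exploration after a vanishing fraction of the horizon. When $\cA$ is finite, $H(\theta)=0$ and $c(\theta)=0$, in agreement with logarithmic regret.

\begin{proof}
\textbf{Step 1: The lower bounds.}
The lower bound in \eqref{eq:LAM} follows from Theorem~\ref{th:lower} and (R4). Suppose that \eqref{eq:ae} fails. By Lemma~\ref{lm:regular}(i), there are then rationals $0<c_1<c_2$, an integer $T_0$, and a Borel set $E$ of regular parameters with positive measure, such that on $E$
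\[
c(\theta)>c_2\qquad\text{and}\qquad R_T(\theta)\leq c_1\sqrt T\quad\text{for all }T\geq T_0 .
\]
Theorem~\ref{th:lower}, applied at a density point of $E$ with $c_0=c_2$, gives a contradiction.

We turn to the strategy of Figure~\ref{fig:param}. Fix $j$, $M$ and a regular $\theta_0$, and set $H=H(\theta_0)$. The bounds below are uniform over $|\theta-\theta_0|\leq MT^{-1/4}$. By (R1) and compactness, any arm that is optimal for a parameter tending to $\theta_0$ tends to $\as$.

\step{Step 2: The pilot.}
By (S3), a Taylor expansion and compactness, $\sum_{a\in\cA_0}\mathrm{KL}(P_{\theta,a},P_{\vartheta,a})$ lies between two positive multiples of $|\vartheta-\theta|^2$. Let $\theta'$ be a point of the net within $T^{-1/5}$ of $\theta$. Let $\vartheta$ be a point of the net with $|\vartheta-\theta|>T^{-1/6}$.

For large $T$, the log-likelihood ratio of $\vartheta$ against $\theta'$ over one pass through $\cA_0$ has mean at most $-\kappa|\vartheta-\theta|^2$, for some $\kappa>0$. By (S2), its centered log-Laplace transform is at most $C\lambda^2|\vartheta-\theta|^2$ for $|\lambda|\leq1$. Chernoff's bound shows that $\vartheta$ is at least as likely as $\theta'$ with probability at most $\exp(-\kappa'T^{2/5-1/3})$, for some $\kappa'>0$. By a union bound, $|\wt\theta-\theta|\leq T^{-1/6}$ except with probability $O(1/T)$.

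The pilot and this exceptional event cost $O(T^{2/5})$. We now condition on a pilot outside the exceptional event.

\step{Step 3: The design.}
We have $\wt a\to\as$ and $|\wt\theta-\theta_0|=o(s)$. By Lemma~\ref{lm:regular}(iii), for $|h|\leq2s$ the function $G$ differs by $o(s^2)$ from a quadratic polynomial with Hessian $H$. Hence $\wh H\to H$. As there are finitely many candidates, the chosen design satisfies
\[
\Psi_{\theta_0}(\eta,H)\leq c_j(\theta_0)+o(1),\qquad\text{where}\quad c_j(\theta_0)=\min_{i\leq j}\Psi_{\theta_0}(\eta_i,H).
\]
Playing it costs $(\Delta_{\theta_0}(\eta)+o(1))\sqrt T$.

\step{Step 4: The commitment.}
By (S2), under $P_{\theta,a}$ the score $\nabla\ell_{\wt\theta}$ has mean $I_{\wt\theta}(a)(\theta-\wt\theta)+O(T^{-1/3})$, covariance $I_{\theta_0}(a)+o(1)$, and a bounded fourth moment. The error $\xi=\wh\theta-\theta$ therefore has mean $O(T^{-1/3})$, and
\begin{equation}\label{eq:onestep}
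\E[\xi\xi^\top]=T^{-1/2}\bigl(I_{\theta_0}(\eta)^{-1}+o(1)\bigr),\qquad\E|\xi|^4=O(1/T).
\end{equation}
In particular, $\wh\theta\notin\Theta$ has probability $O(1/T)$.

Let $r=|\theta-\theta_0|+|\wh\theta-\theta_0|$. As $r\to0$, Lemma~\ref{lm:regular}(iii) gives $\Delta_{\theta_0+h}(\wh a)=\Phi_{\wh a}(h)+o(r^2)$ for $|h|\leq2r$. The left-hand side is non-negative and vanishes at $\wh h=\wh\theta-\theta_0$. For $0<u\leq1$, a step of length $ur$ from $\wh h$ against the gradient of $\Phi_{\wh a}$ then shows that
\[
ur\,|\nabla\Phi_{\wh a}(\wh h)|\leq\|H\|u^2r^2+o(r^2).
\]
As $u$ is arbitrary, this gradient is $o(r)$. Expanding $\Phi_{\wh a}$ around $\wh h$, we get
\[
\Delta_\theta(\wh a)\leq\tfrac12\xi^\top H\xi+\gamma(r)\,r^2,
\]
for a bounded function $\gamma$ that tends to $0$ at $0$. By \eqref{eq:onestep} and the Cauchy-Schwarz inequality, $\E[\gamma(r)r^2]=o(T^{-1/2})$. The commitment thus costs at most $\bigl(\frac12\tr(HI_{\theta_0}(\eta)^{-1})+o(1)\bigr)\sqrt T$.

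In total, $R_T(\theta)\leq(c_j(\theta_0)+o(1))\sqrt T$. Since $c_j$ decreases to $c$, this proves \eqref{eq:LAM}.

\step{Step 5: One sequence for almost all parameters.}
Let $R_T^{(j)}$ be the regret of the strategy with parameter $j$. By the previous step, we can choose increasing integers $T_j$ such that the set
\[
\Bigl\{\theta:\ \sup_{T\geq T_j}R^{(j)}_T(\theta)/\sqrt T>c_j(\theta)+1/j\Bigr\}
\]
has Lebesgue measure at most $2^{-j}$. Use parameter $j$ when $T_j\leq T<T_{j+1}$. By the Borel-Cantelli lemma, $\limsup R_T(\theta)/\sqrt T\leq c(\theta)$ almost everywhere.
\end{proof}

\subsection{Closed forms}

\paragraph{Linear and logistic bandits:} Let $\cA$ be the unit sphere of $\R^{d+1}$. The reward law belongs to a one-parameter family indexed by $\langle\theta,a\rangle$, with increasing mean $m$ and Fisher information $i>0$. For $r=|\theta|>0$, we have $\as=\theta/r$ and $H(\theta)=(m'(r)/r)(\Id-\as{\as}^\top)$. Then
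\[
c(\theta)=d\sqrt{\frac{2\varrho\,m'(r)}r},\qquad\text{where}\quad\varrho=\inf_{-1<u<1}\frac{m(r)-m(ru)}{i(ru)\,(1-u^2)}.
\]
To see this, let $w_1,\dots,w_d$ be an orthonormal basis of the hyperplane orthogonal to $\as$. Lemma~\ref{lm:design}(ii) with $v_j=\sqrt\varrho\,w_j$ gives the lower bound. For the upper bound, put some mass on $\as$ and equal masses on the $2d$ arms $u\as\pm\sqrt{1-u^2}\,w_j$, and optimize over these masses and over $u$.

For linear bandits with Gaussian noise of variance $\sigma^2$, we find $\varrho=\sigma^2r/2$ and
\[
c(\theta)=\sigma d\qquad\text{for all }\theta\neq0 .
\]
For logistic bandits, $i=m'$ and the choice $u=0$ gives $\varrho\leq2$. Hence $c(\theta)\leq2\sst d/\sqrt r$. Exploring only near $\as$, that is $u\to1$, gives $\sst d$, which is strictly worse as soon as $r>4$.

\paragraph{Dynamic pricing:} At a price $a$ in a compact interval, the player observes the demand $\theta_1-\theta_2a$ plus Gaussian noise of variance $\sigma^2$. The revenue is $\mu_\theta(a)=a(\theta_1-\theta_2a)$, with $\theta_1,\theta_2>0$. If $\as=\theta_1/(2\theta_2)$ is interior, then
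\[
c(\theta)=\sigma\as .
\]
Indeed, $H(\theta)=ww^\top/(2\theta_2)$ with $w=(1,-2\as)$. The vector $v=\sigma\sqrt{\theta_2}\,(\as,1)$ satisfies $v^\top I_\theta(a)v=\Delta_\theta(a)$ and $2v^\top H(\theta)v=(\sigma\as)^2$, so Lemma~\ref{lm:design}(ii) gives the lower bound. For the upper bound, put a fixed mass on one other price and let the mass on $\as$ tend to infinity. Then $\Psi_\theta(\eta,H(\theta))$ tends to $x+(\sigma\as)^2/(4x)$ with $x=\Delta_\theta(\eta)$, and we take $x=\sigma\as/2$.

\section{A finite-time analysis in the non-parametric case}

\subsection{The class of problems}

We now take $\cA=[0,1]^d$ and rewards in $[0,1]$, with no parametric assumption on either the mean or the reward distributions.

\begin{definition}
For $L\geq1$, the class $\cC(L)$ consists of the problems $\nu=(\nu_a)_{a\in\cA}$ such that:
\begin{itemize}
\item[\rm(C1)] the Hessian of $\mu$ is bounded by $L$ and is $L$-Lipschitz;
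\item[\rm(C2)] $\as$ is at distance at least $1/L$ from the boundary, and $\Delta(a)\geq|a-\as|^2/L$ for all $a$;
\item[\rm(C3)] $a\mapsto\int\varphi\,\mathrm d\nu_a$ is $L$-Lipschitz for every $1$-Lipschitz function $\varphi$.
\end{itemize}
\end{definition}

Concavity is not required. A Bernoulli problem belongs to some $\cC(L)$ whenever its mean is $C^3$ and has a unique global maximizer, which is interior and non-degenerate. We write $Q=-\nabla^2\mu(\as)$, so that $(2/L)\Id\preceq Q\preceq L\,\Id$. By (C3), the variance $\sigma^2(a)$ of $\nu_a$ is $4L$-Lipschitz.

\subsection{The strategy and its optimality}

The strategy is given in Figure~\ref{fig:np}. There, $\wh\mu(a)$ is the average reward of arm $a$ in the current phase.

\begin{figure}[t]
\rule{\linewidth}{.5pt}
{\small
\emph{Parameter}: the horizon $T$. Set $\tau=T^{-1/40}$, $m=\lceil T^{1/(3d+12)}\rceil$, $r_0=m^{-1/2}$ and $r_{k+1}=\max\{r_k^{3/2},\tau^6\}$. Let $\kappa$ be the first index with $r_\kappa=\tau^6$.
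\begin{itemize}
\item[--] \emph{Grid.} Pull each arm of $\{0,1/m,\dots,1\}^d$ exactly $m^4$ times. Let $x_0$ maximize $\wh\mu$.
\item[--] \emph{Newton phases.} For $k=0,\dots,\kappa$, pull each arm $x_k+r_ku$, where $u$ is $0$, $\pm e_i$, or $e_i+e_j$ with $i<j$, exactly $\lceil\tau^{-18}r_k^{-2}\rceil$ times. With $y(u)=\wh\mu(x_k+r_ku)$, set
\[
\wh g_i=\frac{y(e_i)-y(-e_i)}{2r_k},\quad
\wh Q_{ii}=\frac{2y(0)-y(e_i)-y(-e_i)}{r_k^2},\quad
\wh Q_{ij}=\frac{y(e_i)+y(e_j)-y(e_i+e_j)-y(0)}{r_k^2},
\]
and $x_{k+1}=x_k+\wh Q^{-1}\wh g$.
\item[--] \emph{Design.} Keep the last matrix $\wh Q$, and let $\wh\sigma^2$ be the empirical variance at $x_\kappa$ in the last phase. Set $x=x_{\kappa+1}$, $u_i=\wh Q^{-1/2}e_i$ and $s=(\wh\sigma^2+\tau^4)^{1/2}$. Pull each arm $x\pm\tau^6u_i$ exactly $n=\lceil s\sqrt T/(2\tau^{12})\rceil$ times.
\item[--] \emph{Commitment.} Until round $T$, pull the projection $\wh a$ on $\cA$ of
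\[
z=x+\sum_{i=1}^d\frac{\wh\mu(x+\tau^6u_i)-\wh\mu(x-\tau^6u_i)}{2\tau^6}\,u_i .
\]
\end{itemize}
If some $\wh Q$ is not positive definite, or a prescribed arm lies outside $\cA$, pull any arm until round $T$.
}

\rule{\linewidth}{.5pt}
\caption{\label{fig:np}The Newton strategy.}
\end{figure}

\begin{theorem}\label{th:nonparam}
For all $d$ and $L$ there is a constant $C$ such that, for all $\nu\in\cC(L)$ and all $T\geq1$, the strategy of Figure~\ref{fig:np} satisfies
\[
R_T(\nu)\leq\sst d\sqrt T+C\,T^{9/20}.
\]
Conversely, let $\nu\in\cC(L)$ and $\eps>0$. Let $\cN$ be the set of problems $\nu'\in\cC(L+\eps)$ such that $\nu'_a$ is within $\eps$ of $\nu_a$ in total variation for every $a$. Then
\[
\liminf_{T\to\infty}\ \inf_{\rm strategies}\ \sup_{\nu'\in\cN}\frac{R_T(\nu')}{\sqrt T}\geq\sst d .
\]
If $\nu$ is a Bernoulli problem, this remains true with $\cN$ restricted to Bernoulli problems.
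\end{theorem}

The strategy knows neither $L$ nor $\sst$. For Bernoulli rewards the constant is $d\sqrt{\mu(\as)(1-\mu(\as))}$. As a corollary, for every $L>\max\{2,d\}$,
\[
\inf_{\rm strategies}\ \sup_{\nu\in\cC(L)}R_T(\nu)=\Bigl(\frac d2+o(1)\Bigr)\sqrt T .
\]
Indeed, $\sst\leq1/2$ always. Equality holds for the Bernoulli problem with mean $1/2-|a-\as|^2/d$, where $\as$ is the center of the cube, and this problem lies in $\cC(\max\{2,d\})$.

\begin{proof}
In Steps 1 to 3, the constants hidden in $O(\cdot)$ depend only on $d$ and $L$. Since $R_T\leq T$, we may assume that $T$ exceeds a threshold depending only on $d$ and $L$. Let $\Lambda=\sqrt{\log T}$, and note that $\sqrt T=\tau^{-20}$, $T^{9/20}=\tau^{-18}$ and $\kappa=O(1)$.

\step{Step 1: Locating the optimum.}
The grid and the Newton phases use $O(T^{1/3})$ arms. By Hoeffding's inequality, outside an event of probability $O(1/T)$, every empirical first or second moment computed from $n'$ pulls in these phases is within $\Lambda/\sqrt{n'}$ of its expectation. The exceptional event costs $O(1)$, and we work outside it.

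The grid costs $O(T^{1/3})$ and yields $\Delta(x_0)=O(\Lambda/m^2)$. By (C2), $|x_0-\as|\leq r_0$.

Assume that $|x_k-\as|\leq r_k$. The arms of phase $k$ then lie in $\cA$ and have gaps $O(r_k^2)$, so the phase costs $O(\tau^{-18})$. Its averages have errors at most $r_k\tau^9\Lambda$. By (C1),
\[
\wh g=-Q(x_k-\as)+O(r_k^2+\tau^9\Lambda),\qquad\wh Q=Q+O(r_k+\tau^9\Lambda/r_k).
\]
Since $\tau^6\leq r_k\leq r_0$, the error on $Q$ tends to $0$, so $\wh Q\succeq\Id/L$. It follows that
\[
|x_{k+1}-\as|=O(r_k^2+\tau^9\Lambda)\leq r_{k+1}.
\]
By induction, at the end of the last phase,
\begin{equation}\label{eq:loc}
|x-\as|=O(\tau^9\Lambda),\qquad\wh Q=Q+O(\tau^3\Lambda),\qquad\wh\sigma^2=(\sst)^2+O(\tau^6).
\end{equation}
In particular, $\tau^2\leq s\leq\sst+O(\tau^2)$ and $u_i^\top Qu_i=1+O(\tau^3\Lambda)$. We condition on these phases from now on.

\step{Step 2: The cost of the design.}
A Taylor expansion at $\as$ and \eqref{eq:loc} give
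\[
\Delta(x+\tau^6u_i)+\Delta(x-\tau^6u_i)=\tau^{12}u_i^\top Qu_i+\|x-\as\|_Q^2+O(\tau^{18})=\tau^{12}\bigl(1+O(\tau^3\Lambda)\bigr).
\]
The design therefore costs at most $ds\sqrt T/2+O(\tau^{-17}\Lambda)$.

\step{Step 3: The cost of the commitment.}
The central differences have bias $O(\tau^{12})$, and $\sum_iu_iu_i^\top=\wh Q^{-1}$. Hence, by \eqref{eq:loc},
\[
\E[z]-\as=x-\as+\wh Q^{-1}\nabla\mu(x)+O(\tau^{12})=O(\tau^{12}\Lambda^2).
\]
Moreover, $z-\E[z]=\sum_i\xi_iu_i$ with independent centered variables $\xi_i$. The arms of the design are within $O(\tau^6)$ of $\as$, so
\[
\E[\xi_i^2]\leq\frac{(\sst)^2+O(\tau^6)}{2n\tau^{12}}\leq\frac{(\sst)^2+O(\tau^6)}{s\sqrt T}\leq\frac s{\sqrt T}.
\]
The last inequality uses the term $\tau^4$ in $s^2$. By Hoeffding's lemma, $\xi_i$ is also sub-Gaussian with variance factor $O(1/(n\tau^{12}))=O(\tau^{18})$. Thus $\E|z-\as|^3=O(\tau^{27})$.

We have $\Delta(\wh a)\leq\frac12\|z-\as\|_Q^2+O(|z-\as|^3)$. This follows from (C1) if $z\in\cA$, and from $|z-\as|\geq1/L$ otherwise. Therefore
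\[
T\,\E[\Delta(\wh a)]\leq\frac{ds\sqrt T}2\bigl(1+O(\tau^3\Lambda)\bigr)+O(\tau^{-16}\Lambda^4).
\]
Adding up all the phases gives $R_T\leq ds\sqrt T+O(\tau^{-18})\leq\sst d\sqrt T+O(\tau^{-18})$.

\step{Step 4: A parametric family through $\nu$.}
For the converse we may assume $\sst>0$. Fix $\gamma\in(0,1)$. Choose a closed ball $B\subset\cA$ centered at $\as$, small enough that on $B$
\[
\sigma^2(a)\geq\frac{(\sst)^2}{1+\gamma/2}\qquad\text{and}\qquad-\nabla^2\mu(a)\succeq(1-\gamma/2)\,Q .
\]
Let $\chi:\cA\to[0,1]$ be smooth, supported in $B$, and equal to $1$ near $\as$. For $\theta=(\alpha,\beta)\in\R\times\R^d$ near $0$, define
\[
\psi_\theta(a)=\chi(a)\bigl(\alpha+\langle\beta,a-\as\rangle\bigr),\qquad
\frac{\mathrm d\nu^\theta_a}{\mathrm d\nu_a}(y)=1+\psi_\theta(a)\,\frac{y-\mu(a)}{\sigma^2(a)},
\]
with $\nu_a^\theta=\nu_a$ outside $B$. The mean of $\nu_a^\theta$ is $\mu(a)+\psi_\theta(a)$, and $\nu^\theta$ is a Bernoulli problem if $\nu$ is.

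For small $\theta$, the problem $\nu^\theta$ belongs to $\cN$. The condition on total variation and (C1) are clear. The new mean has a unique maximizer $a_\theta$, which tends to $\as$. Condition (C2) with $L+\eps$ follows from the continuity of the Hessian on a small ball around $\as$, and from uniform convergence outside that ball. For (C3), observe that
\[
\int\varphi\,\mathrm d\nu_a^\theta-\int\varphi\,\mathrm d\nu_a=\frac{\psi_\theta(a)}{\sigma^2(a)}\,\mathrm{Cov}_{\nu_a}\bigl(\varphi(Y),Y\bigr)
\]
has Lipschitz constant $O(|\theta|)$, uniformly over $1$-Lipschitz functions $\varphi$.

On a small ball $\Theta$ around $0$, this family is a smooth model with $\rho_a=\nu_a$ and a bounded $F$. For $\cA_0$ we take $d+1$ affinely independent arms at which $\chi=1$. At $\theta_0=0$, condition (R1) holds. The rank in (R2) equals $1$, since $\nu^\theta_{\as}$ depends only on $\alpha$. Condition (R3) holds with $H=\mathrm{diag}(0,Q^{-1})$.

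\step{Step 5: Bounding the design constant of this family.}
For small $\theta$, the information $I_\theta(a)$ vanishes outside $B$. On $B$, we have for all $v=(v^0,v')\in\R\times\R^d$
\[
v^\top I_\theta(a)v\leq\frac{1+\gamma}{(\sst)^2}\bigl(v^0+\langle v',a-\as\rangle\bigr)^2,\qquad
\Delta_\theta(a)\geq\frac{1-\gamma}2\|a-a_\theta\|_Q^2 .
\]
For $j=1,\dots,d$, set $w_j=Q^{1/2}e_j$ and
\[
v_j=\lambda\bigl(-\langle w_j,a_\theta-\as\rangle,\ w_j\bigr),\qquad\text{where}\quad\lambda^2=\frac{(1-\gamma)(\sst)^2}{2(1+\gamma)}.
\]
Then $\sum_jv_j^\top I_\theta(a)v_j\leq\Delta_\theta(a)$ for all $a$. Also, $v_j^\top Hv_k$ equals $\lambda^2$ if $j=k$ and $0$ otherwise. By Lemma~\ref{lm:design}(ii), for all small $\theta$,
\[
c(\theta,H)\geq\sst d\,\sqrt{\frac{1-\gamma}{1+\gamma}}\,.
\]
We apply Theorem~\ref{th:lower} with $E=\Theta$ and let $\gamma\to0$.
\end{proof}

\paragraph{Conclusion.}
For a continuum of arms, the role of the $\mathcal K_{\inf}$ constant is played by $\sst d$ in the non-parametric model and by the design constant $c(\theta)$ in parametric models. Three questions remain open. Our strategies use the horizon, and we do not know the best constant for strategies that ignore it. We have not treated models in which the rank condition (R2) fails. Finally, we have not optimized the remainder $T^{9/20}$, whose constant we do not track in $d$ and $L$, and our parametric bound is only asymptotic.

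\appendix
\section{Proofs of the tools}

\subsection{Proof of Lemma~\ref{lm:design}}

(i) By (S3) and compactness, $\Delta_\theta(\eta_0)\leq C$ and $I_\theta(\eta_0)\succeq\Id/C$. For every admissible design $\eta$ and every $s>0$, it follows that
\[
\Psi_\theta(\eta+s\eta_0,H)\leq\Psi_\theta(\eta,H')+Cs+Cp\,\|H-H'\|/s .
\]
Take $s=\|H-H'\|^{1/2}$, and exchange the roles of $H$ and $H'$.

(ii) Discard the indices with $v_j^\top Hv_j=0$, and set $w_j=Hv_j/(v_j^\top Hv_j)^{1/2}$. The vectors $H^{1/2}v_j$ are orthogonal, so $\sum_jw_jw_j^\top\preceq H$. Let $x_j=v_j^\top I_\theta(\eta)v_j$. The Cauchy-Schwarz inequality gives
\[
w_j^\top I_\theta(\eta)^{-1}w_j\geq\frac{\langle w_j,v_j\rangle^2}{x_j}=\frac{v_j^\top Hv_j}{x_j}.
\]
As $\Delta_\theta(\eta)\geq\sum_jx_j$ by assumption,
\[
\Psi_\theta(\eta,H)\geq\sum_j\Bigl(x_j+\frac{v_j^\top Hv_j}{2x_j}\Bigr)\geq\sum_j\bigl(2\,v_j^\top Hv_j\bigr)^{1/2}.\qquad\qed
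\]

\subsection{Proof of Lemma~\ref{lm:regular}}

(i) We use two classical facts \citep[Sections 6.4 and 1.7]{EG15}. A convex function has a second-order Taylor expansion at almost every point. A Borel function $f$ is approximately continuous at almost every point $\theta$, meaning that $\{|f-f(\theta)|<\eps\}$ has density $1$ at $\theta$ for all $\eps>0$.

By (S1), the function $\max_a\mu_\theta(a)+C|\theta|^2$ is convex on $\Theta$ for $C$ large enough. At a point $\theta$ where it has a second-order expansion, so does $\vartheta\mapsto\Delta_\vartheta(\as)$. The latter is non-negative and vanishes at $\theta$, which gives (R3).

For fixed $H$, the function $c(\cdot,H)$ is upper semi-continuous, hence Borel. At almost every $\theta$, it is thus approximately continuous for all $H$ in a countable dense set of non-negative matrices. Lemma~\ref{lm:design}(i) extends this to all $H\succeq0$, which gives (R4).

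(ii) Let $r$ be the rank in (R2). The support $\mathcal S$ of $P_{\vartheta,\as}$ does not depend on $\vartheta$. By continuity in $z$, the range of $I_\vartheta(\as)$ is spanned by the vectors $\nabla\ell_\vartheta(\as,z)$ with $z\in\mathcal S$. Choose $z_1,\dots,z_r\in\mathcal S$ whose gradients are independent at $\theta$. These gradients stay independent nearby, so by (R2) they span the range there.

Set $\alpha_i(\vartheta)=\ell_\vartheta(\as,z_i)$, and complete these functions into a chart with linear coordinates $\beta$. For $z\in\mathcal S$, the gradient $\nabla\ell_\vartheta(\as,z)$ is a linear combination of the $\nabla\alpha_i$. Hence $\ell_\vartheta(\as,z)$ does not depend on $\beta$. The $\alpha$-block of the information has size $r$ and rank $r$, so it is invertible.

(iii) Write $\Delta_{\theta+h}(a)=\Delta_{\theta+h}(\as)+\mu_{\theta+h}(\as)-\mu_{\theta+h}(a)$. Apply (R3) to the first term and Taylor's formula to the other two. This gives the stated expansion with $\omega(a)=\|\nabla^2\mu_\theta(a)-\nabla^2\mu_\theta(\as)\|$.

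In particular, $0\leq\Delta_\theta(a)-\langle g(a),h\rangle+C|h|^2$ for all $a$ and all $h$ in a fixed ball around $0$. Since $g$ is bounded, we can enlarge $C$ so that $h=g(a)/(2C)$ lies in this ball. This choice gives $|g(a)|^2\leq4C\Delta_\theta(a)$. \qed

\subsection{Proof of Lemma~\ref{lm:CR}}

Let $\theta$ have density $f$, mean $\bar\theta$ and covariance $\Sigma$, and let $s=\nabla\log f(\theta)$. Since $\nabla f$ vanishes on the boundary, $\int\nabla^2f=0$, which gives $J=\E[ss^\top]$. Since $f$ vanishes on the boundary, integration by parts gives $\E[(\theta-\bar\theta)s^\top]=-\Id$. By the Cauchy-Schwarz inequality, for all vectors $v$ and $w$,
\[
\langle w,v\rangle^2\leq(w^\top\Sigma w)\,(v^\top Jv).
\]
Taking $w=v$ shows that $J$ is positive definite. Taking $v=J^{-1}w$ shows that $\Sigma\succeq J^{-1}$. \qed

\end{document}
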